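\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\cov}{\operatorname{cov}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{thA}{Theorem (Argentieri)}
\newtheorem*{thKM}{Theorem (Kleinbock--Margulis)}
\newtheorem*{thN}{Theorem (Tur\'an--Nazarov)}
\newtheorem*{quB}{Question (Broer)}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Diophantine sets of frequency vectors:\\ Cantor sets, isolated points, and Broer's question}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The unit vectors $\xi\in\R^n$ satisfying $|k\cdot\xi|\ge\gamma|k|^{-\tau}$ for all nonzero $k\in\Z^n$ form a compact, totally disconnected set. Broer asked whether it is a Cantor set. We prove that, for every $n\ge2$ and every $\tau>n-1$, it is empty or a Cantor set for all but countably many $\gamma$. In the other direction, for almost every $\tau>n-1$, the constants $\gamma$ for which it has an isolated point are dense among those for which it is nonempty. The Cantor property was previously known for real numbers, for $\tau>(3+\sqrt{17})/2$ and almost all $\gamma$. We also answer questions of Argentieri on the critical exponent and on the nature of the isolated points.
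\end{abstract}

\section{The setup and the main questions}

The invariant tori of KAM theory are labelled by frequency vectors that obey a Diophantine condition with a fixed constant and a fixed exponent. The set of labels is customarily described as a Cantor set, or as a Cantor family of half-lines; see for example \cite{Po}. This paper determines how far that description is correct.

Throughout, $n\ge2$ and $|\cdot|$ is the Euclidean norm. We fix an arbitrary norm $\|\cdot\|$ on $\R^n$ with unit sphere $S$. For $A\subseteq S$, let $\mu(A)$ be the Lebesgue measure of $\{t\xi:0\le t\le1,\ \xi\in A\}$. We also fix a \emph{height}, that is, a function $h:\Z^n\setminus\{0\}\to[1,\infty)$ such that for some $C\geq 1$
\begin{equation}\label{height}
C^{-1}|k|\le h(k)\le C|k|\qquad\text{and}\qquad h(jk)\ge h(k)\quad\text{for all } j\in\Z\setminus\{0\}.
\end{equation}
Every $\ell^p$ norm is a height, and so is every norm after rescaling. For $\gamma,\tau>0$ put
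\[
g_\tau(\om):=\inf_{k\in\Z^n\setminus\{0\}}|k\cdot\om|\,h(k)^\tau,
\qquad
D(\gamma,\tau):=\{\xi\in S:\ g_\tau(\xi)\ge\gamma\}.
\]
The function $g_\tau$ is upper semicontinuous and homogeneous of degree one. If $\tau>n-1$ it is positive almost everywhere. In that case $D(\gamma,\tau)$ is nonempty precisely when $\gamma\le\gamma_{\max}(\tau):=\max_S g_\tau$.

The affine version of the condition is equally common. For $d\geq1$ and $0<\gamma\le1$, let
\[
D^*_d(\gamma,\tau):=\big\{\alpha\in(0,1)^d:\ |q\cdot\alpha-p|\ge\gamma|q|_\infty^{-\tau}\ \text{ for all } q\in\Z^d\setminus\{0\},\ p\in\Z\big\}.
\]
This is covered by our setup. Take $n=d+1$, $\|\cdot\|=|\cdot|_\infty$ and $h(q,p)=\max\{1,|q|_\infty,|p|/n\}$. If $h(q,p)\neq|q|_\infty$, then $|q\cdot\alpha-p|\ge1$ on $(0,1)^d$. Hence $\alpha\mapsto(\alpha,1)$ identifies $D^*_d(\gamma,\tau)$ with an open and closed subset of $D(\gamma,\tau)$. Theorems \ref{T1}, \ref{T2} and \ref{T3} below are local, so they apply to $D_d^*(\gamma,\tau)$ as well.

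\subsection{Broer's question and perfect Diophantine sets}

The set $D(\gamma,\tau)$ is compact. It misses the hyperplanes $k^\perp$, and these separate any two points of $S$, so it is totally disconnected. By the Cantor--Bendixson theorem it is the disjoint union of a perfect set and a countable set. Broer \cite{Br} asked whether the countable part can be dispensed with.

\begin{quB}
Let $\tau>n-1$. Is $D(\gamma,\tau)$, when nonempty, a Cantor set?
\end{quB}

The work on this question known to us concerns real numbers and relies on continued fractions. Argentieri \cite{A1} found sets $D_1^*(\gamma,\tau)$ with isolated points and studied the exponents for which they occur. Simple explicit examples were given by Argentieri and Chierchia \cite{AC}. On the positive side there is the following result of \cite{A2}.

\begin{thA}
Let $\tau>(3+\sqrt{17})/2=3.56\ldots$ For almost all $\gamma$, the set $D_1^*(\gamma,\tau)$ is empty or a Cantor set.
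\end{thA}

It is noted in \cite{A2} that the proof also gives positive measure near each point of the set. The same paper suggests that $\tau>3$ should be enough and asks for the best range of $\tau$. We obtain the best range, in every dimension, with a countable set of exceptions. By a \emph{portion} of a set we mean a nonempty, relatively open subset.

\begin{theorem}\label{T1}
Let $\tau>n-1$. For all but countably many $\gamma\in(0,\gamma_{\max}(\tau)]$, the set $D(\gamma,\tau)$ is a Cantor set and each of its portions has positive $\mu$-measure.
\end{theorem}

\begin{rem}
The main step is to show that a Diophantine vector is a point of upper Lebesgue density one for the condition with the same exponent and any smaller constant. Garay \cite{Ga} proved a density theorem of this kind, valid also on curved submanifolds, in which the approximating function is weakened by an unbounded factor. Such a loss cannot be afforded here.
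\end{rem}

\subsection{Isolated points and null portions}

The exceptions in Theorem \ref{T1} do occur, in every dimension, and they occur densely.

\begin{theorem}\label{T2}
For almost every $\tau>n-1$ the following holds. Let $\gamma>0$ and $\xi\in D(\gamma,\tau)$. Then there are pairs $(\xi',\gamma')$ arbitrarily close to $(\xi,\gamma)$ such that $\xi'$ is an isolated point of $D(\gamma',\tau)$.
\end{theorem}

So the answer to Broer's question is negative for every $n\geq2$ and every choice of norms. The two theorems together give the following.

\begin{corollary}
For almost every $\tau>n-1$, the set of $\gamma\in(0,\gamma_{\max}(\tau)]$ for which $D(\gamma,\tau)$ is not a Cantor set is countable and dense in $(0,\gamma_{\max}(\tau)]$.
\end{corollary}

The statement about measure in Theorem \ref{T1} is sharp for every exponent.

\begin{theorem}\label{T3}
Let $\tau>n-1$, $\gamma>0$ and $\xi\in D(\gamma,\tau)$. Then there are pairs $(\xi',\gamma')$ arbitrarily close to $(\xi,\gamma)$ such that $\xi'$ lies in a $\mu$-null portion of $D(\gamma',\tau)$.
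\end{theorem}

\subsection{Real numbers and integer exponents}

The set $D_1^*(\gamma,\tau)$ is obtained from $(0,1)$ by removing the open intervals with centres $p/q$ and radii $\gamma q^{-\tau-1}$. Two further questions about it are raised in \cite[\S5]{A1} and \cite[\S4]{A2}.
\begin{itemize}
\item For $\tau>1$, must an isolated point be a common endpoint of two removed intervals, one on each side of it?
\item For every $\tau\ge1$, is $D_1^*(\gamma,\tau)$ a Cantor set for almost all sufficiently small $\gamma$?
\end{itemize}
Theorem \ref{T1} gives a positive answer to the second question when $\tau>1$. The next theorem gives a negative answer to the first question, and to the second when $\tau=1$.

\begin{theorem}\label{T4}
{\rm(i)} Let $\tau\ge2$ be an integer. Then the conclusion of Theorem \ref{T2} holds for the sets $D_1^*(\gamma,\tau)$, and none of their isolated points is a common endpoint of two removed intervals on opposite sides of it.

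{\rm(ii)} Let $N\ge3$ be an integer. The number $\alpha_N=[0;N,N,\dots]$ is an isolated point of $D_1^*(\gamma,1)$ whenever
\[
\frac1N\ \le\ \frac1\gamma-N-\alpha_N\ <\ \Big(N-\frac1{N+2}\Big)^{-1}.
\]
\end{theorem}

\begin{rem}
The intervals of $\gamma$ in (ii) accumulate at $0$. Thus, for real numbers, the range $\tau>1$ in Theorem \ref{T1} is optimal even if only small $\gamma$ are considered. Numbers with constant partial quotients also serve as examples in \cite{A1,AC}.
\end{rem}

\section{Proof of Theorem \ref{T1}}

We estimate the measure of the resonant zones near a given Diophantine vector. The scheme is a standard one: at each dyadic height the relevant resonances are separated, and a volume count bounds their contribution. See for instance \cite[\S2]{BGSV}. What we need in addition is a sequence of scales at which the separation becomes arbitrarily good.

\medskip
\noindent\emph{Notation.} We write $a\ll b$ if $a\le Cb$ for a constant $C>0$, and $a\asymp b$ if $a\ll b\ll a$. The length of a shortest nonzero vector of a discrete group $\Lambda$ is denoted by $\lambda(\Lambda)$. Once a vector $\om_0\neq0$ has been fixed, $\pi$ is the orthogonal projection onto $\om_0^\perp$.

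\subsection{Scales of large separation}

Fix $\tau>n-1$ and $\om_0\in\R^n$ with $g_\tau(\om_0)>0$. In the manner of Dani \cite{Da}, for $H\geq1$ consider the lattice
\[
\Lambda_H:=\big\{(H^{-1}\pi k,\ H^\tau k\cdot\om_0):k\in\Z^n\big\}\subseteq\om_0^\perp\times\R .
\]
The following lemma is akin to the classical fact that a finite ordinary exponent above Dirichlet's value is strictly larger than the uniform exponent; see \cite{MM}.

\begin{lemma}\label{L1}
$\limsup_{H\to\infty}\lambda(\Lambda_H)=\infty$.
\end{lemma}

\begin{proof}
If the vector of $\Lambda_H$ attached to $k\neq0$ has length at most $1$, then $|k|\ll H$ and so $H^\tau|k\cdot\om_0|\gg1$. Thus $\lambda(\Lambda_H)\ge c>0$ for all $H\geq1$. Suppose that also $\lambda(\Lambda_H)\le C$ for all large $H$.

Let $a_t(v,z):=(e^{-t}v,e^{\tau t}z)$, so that $\Lambda_{e^t}=a_t\Lambda_1$. The closed subgroups of $\om_0^\perp\times\R$ form a compact metrisable space in the Chabauty topology. Let $\Omega$ be the set of limit points of $a_t\Lambda_1$ as $t\to+\infty$. It is nonempty, compact and invariant under $a_t$ for all $t\in\R$. Each $\Gamma\in\Omega$ is a nonzero discrete group with $c\le\lambda(\Gamma)\le C$.

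Choose $\Gamma\in\Omega$ of least rank $\ell\ge1$. The square of the covolume of $a_t\Gamma$ in its linear span has the form
\[
Ae^{-2\ell t}+Be^{2(\tau+1-\ell)t},\qquad A,B\ge0,\quad A+B>0.
\]
Since $\tau+1-\ell>0$, this is unbounded on $\R$. Pick $t_j$ such that the covolume tends to infinity and $a_{t_j}\Gamma\to\Gamma'\in\Omega$. By minimality, $\Gamma'$ contains $\ell$ linearly independent vectors. They are limits of vectors of $a_{t_j}\Gamma$, so the covolumes of the groups $a_{t_j}\Gamma$ are bounded. This is a contradiction.
\end{proof}

\subsection{A density statement}

\begin{proposition}\label{P1}
Let $\tau>n-1$ and $g_\tau(\om_0)>1$. Let $B_r$ be the Euclidean ball with centre $\om_0$ and radius $r$. Then
\[
\liminf_{r\to0}\frac{\Leb\{\om\in B_r:g_\tau(\om)<1\}}{\Leb(B_r)}=0.
\]
\end{proposition}

\begin{proof}
Write $g_\tau(\om_0)=1+\kappa$, $r=H^{-\tau-1}$ and $\lambda=\lambda(\Lambda_H)$. The set $\{g_\tau<1\}$ is the union of the slabs $Z_k:=\{\om:|k\cdot\om|<h(k)^{-\tau}\}$. If $Z_k$ meets $B_r$, then
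\[
|k\cdot\om_0|<h(k)^{-\tau}+r|k|\le\frac{|k\cdot\om_0|}{1+\kappa}+r|k|,
\]
and so $|k\cdot\om_0|\ll r|k|$.

Let $X=2^j$ with $j\in\Z$. Consider those $k$ with $XH\le|k|<2XH$ for which $Z_k$ meets $B_r$. The corresponding vectors of $\Lambda_H$ have length $\ll X$. Hence there are no such $k$ unless $X\gg\lambda$. The open balls of radius $\lambda/2$ about the points of $\Lambda_H$ are disjoint, so the number of such $k$ is $\ll(X/\lambda)^n$. Each of their slabs has width $\ll(XH)^{-\tau-1}=X^{-\tau-1}r$. As $\tau+1>n$, the proportion of $B_r$ covered by all the slabs is
\[
\ll\sum_{X\gg\lambda}\lambda^{-n}X^{n-\tau-1}\ll\lambda^{-\tau-1}.
\]
The implied constants do not depend on $H$, and Lemma \ref{L1} completes the proof.
\end{proof}

By homogeneity, the following holds for every $c>0$:
\begin{equation}\label{posmeas}
\text{if an open set $U\subseteq\R^n$ meets $\{g_\tau>c\}$, then }\ \Leb(U\cap\{g_\tau>c\})>0 .
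\end{equation}
Indeed, if $\om_0\in U$ and $c<c'<g_\tau(\om_0)$, apply Proposition \ref{P1} to $\om_0/c'$.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\mathcal V$ be a countable base for the topology of $S$. Suppose that $\gamma$ is not one of the countably many numbers $\sup_Vg_\tau$, $V\in\mathcal V$. If $V\in\mathcal V$ meets $D(\gamma,\tau)$, then $\sup_Vg_\tau\ge\gamma$, and the inequality must be strict. Choose $c$ with $\gamma<c<\sup_Vg_\tau$ and apply \eqref{posmeas} to
\[
U=\{t\xi:\xi\in V,\ 0<t<c/\gamma\}.
\]
If $t\xi\in U$ and $g_\tau(t\xi)>c$, then $g_\tau(\xi)>\gamma$. Therefore $\mu(V\cap D(\gamma,\tau))>0$. In particular $D(\gamma,\tau)$ has no isolated point. Being nonempty, compact and totally disconnected, it is a Cantor set.
\end{proof}

\section{Proof of Theorems \ref{T2} \& \ref{T3}}

We work with the set $\{g_\tau\ge1\}\subseteq\R^n$, and look for points at which $n$ of its defining inequalities become equalities. A vector $\phi$ \emph{supports} the norm at $\om$ if $\phi\cdot\om=\|\om\|$ and $\phi\cdot v\le\|v\|$ for all $v\in\R^n$. Such a vector always exists. We call $\om$ a \emph{$\tau$-vertex} if $g_\tau(\om)=1$ and there are linearly independent $k_1,\dots,k_n\in\Z^n$ such that
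\begin{itemize}
\item $k_i\cdot\om=h(k_i)^{-\tau}$ for $1\le i\le n$;
\item some combination $\phi=\sum c_ik_i$ with all $c_i>0$ supports the norm at $\om$.
\end{itemize}

\begin{lemma}\label{L2}
If $\om$ is a $\tau$-vertex, then $\om/\|\om\|$ is an isolated point of $D(1/\|\om\|,\tau)$.
\end{lemma}

\begin{proof}
Suppose that $\|\om'\|=\|\om\|$ and $g_\tau(\om')\ge1$, and that $\om'$ is so close to $\om$ that $k_i\cdot\om'>0$ for all $i$. Then $k_i\cdot(\om'-\om)\ge0$ for all $i$, whereas $\phi\cdot(\om'-\om)\le\|\om'\|-\|\om\|=0$. Hence $k_i\cdot(\om'-\om)=0$ for all $i$, and $\om'=\om$.
\end{proof}

The difficulty is that $n$ equalities determine $\om$, which must still satisfy infinitely many inequalities. We first impose one equality, which leaves room to average over $\om$. We then impose the other $n-1$ together and average over $\tau$.

\subsection{Typical vectors and adapted bases}\label{bases}

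For $\om_0\ne0$ and $H\geq1$, let $A_H$ be the linear map that multiplies $\om_0^\perp$ by $H^{-1}$ and $\om_0$ by $H^{n-1}$. Call $\om_0$ \emph{typical} if
\begin{itemize}
\item[(T1)] for every $\delta>0$ we have $\inf_{k\in\Z^n\setminus\{0\}}|k|^{n-1+\delta}|k\cdot\om_0|>0$;
\item[(T2)] every lattice of covolume one is a limit point of $A_H\Z^n$ as $H\to\infty$.
\end{itemize}
Both properties are invariant under scaling, and both hold almost everywhere. For (T1) this is the Borel--Cantelli lemma. For (T2) we recall the usual argument. Let $d_H=\mathrm{diag}(H^{n-1},H^{-1},\dots,H^{-1})$. By Moore's ergodicity theorem \cite{Mo}, for almost every $G\in\mathrm{SL}_n(\R)$ the lattices $d_HG\Z^n$ accumulate at every lattice of covolume one. If $\om_0$ is the first row of $G$, then $d_HGA_H^{-1}$ converges in $\mathrm{SL}_n(\R)$ as $H\to\infty$. So $\om_0$ satisfies (T2).

Fix a typical $\om_0$ and an orthonormal basis $u_2,\dots,u_n$ of $\om_0^\perp$, and put $u_1=\om_0/|\om_0|$. By (T2) there are a sequence of values $H\to\infty$ and bases $e_1,\dots,e_n$ of $\Z^n$, depending on $H$, such that $A_He_i\to u_i$. All limits and $o(\cdot)$ terms below refer to this sequence, and implied constants are independent of $H$. Note that
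\begin{equation}\label{ei}
e_1/H\to0,\qquad e_i/H\to u_i\quad(2\le i\le n).
\end{equation}
Introduce linear coordinates $x=x(\om)$ by $x_i:=\Theta\,e_i\cdot\om$, where $\Theta:=H^{n-1}/|\om_0|$. For $k=\sum m_ie_i$ write $m=(m_1,\dots,m_n)$ and $m'=(m_2,\dots,m_n)$. Then
\[
\Theta\,k\cdot\om=m\cdot x(\om).
\]
If $\om=t\om_0+\zeta$ with $\zeta\perp\om_0$, then $x_i=A_He_i\cdot(t\om_0+H^n\zeta)/|\om_0|$. Consequently, uniformly in $\om$,
\begin{equation}\label{coord}
|x|\asymp|t|+H^n|\zeta|,\qquad x_1=t+o(|x|),\qquad x(\om_0)\to x^\circ:=(1,0,\dots,0).
\end{equation}

\begin{lemma}\label{L3}
Let $\tau>n-1$ and $0<\kappa<1$, and put $\eta:=H^{n-1-\tau}$. There is $\ep>0$ such that the following holds for all large $H$. If $|x(\om)-x^\circ|\le\ep$, then $|\om-\om_0|<\kappa$, and every $k\in\Z^n\setminus\{0\}$ with $|k\cdot\om|h(k)^\tau<2$ satisfies at least one of
\begin{itemize}
\item[\rm(A)] $|k\cdot\om|\ge(1-\kappa)|k\cdot\om_0|$;
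\item[\rm(B)] $|m\cdot x(\om)|\ll\eta\,|m|^{-\tau}$.
\end{itemize}
The implied constant is independent of $k$ and $\om$.
\end{lemma}

\begin{proof}
By \eqref{coord} applied to $\om-\om_0$, we have $|t-1|+H^n|\zeta|\ll\ep$. Choose $\ep\le1/2$ so small that $|t-1|\le\kappa/2$ and $|\om-\om_0|<\kappa$. Fix $\delta>0$ with $\tau(1-\delta)>n-1$.

If $|k|\le H^{1-\delta}$, then (T1) gives
\[
\frac{|k\cdot\zeta|}{|k\cdot\om_0|}\ll|k|^{n+\delta}H^{-n}\le H^{(1-\delta)(n+\delta)-n}=o(1),
\]
and (A) follows. If $|k|>H^{1-\delta}$, then
\[
|m\cdot x|\ll H^{n-1}|k|^{-\tau}=o(1).
\]
Since $x_1\ge1/2$ and $|x|\le2$, this forces $m'\ne0$ and $|m_1|\ll|m'|$. Now \eqref{ei} gives $|k|\asymp H|m|$, and (B) follows from the last display.
\end{proof}

\subsection{One equality and the proof of Theorem \ref{T3}}

The next lemma is a statement about approximation of exact order; compare \cite{Bu,GM}.

\begin{lemma}\label{L4}
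Let $\tau>n-1$ and let $U\subseteq\R^n$ be an open set that meets $\{g_\tau>1\}$. There are arbitrarily long primitive vectors $k_1\in\Z^n$ for which some typical $\om\in U$ satisfies
\[
k_1\cdot\om=h(k_1)^{-\tau}\qquad\text{and}\qquad\inf_{k\in\Z^n\setminus\Z k_1}|k\cdot\om|\,h(k)^\tau>1 .
\]
In particular $g_\tau(\om)=1$.
\end{lemma}

\begin{proof}
By \eqref{posmeas} there is a typical $\om_0\in U$ with $g_\tau(\om_0)>1$. Choose $\kappa$ so that $(1-\kappa)g_\tau(\om_0)>1$ and the ball of radius $\kappa$ about $\om_0$ lies in $U$. Take $\ep$ from Lemma \ref{L3}, put $k_1=e_2$, and consider the $(n-1)$-dimensional cube
\[
\mathcal C:=\big\{x:\ x_2=\Theta h(e_2)^{-\tau},\quad |x_i-x_i^\circ|\le\ep/n\ \text{ for } i\ne2\big\}.
\]
Since $\Theta h(e_2)^{-\tau}\ll\eta\to0$, Lemma \ref{L3} applies on $\mathcal C$ when $H$ is large.

If $k\notin\Z e_2$, then $\hat m:=(m_i)_{i\ne2}$ is nonzero. The set of $x\in\mathcal C$ satisfying (B) for this $k$ has $(n-1)$-dimensional measure $\ll\eta|m|^{-\tau}|\hat m|^{-1}$. Summing first over $m_2$, we find that the union of these sets has measure
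\[
\ll\eta\sum_{\hat m\in\Z^{n-1}\setminus\{0\}}|\hat m|^{-\tau}\ll\eta .
\]
The measure of $\mathcal C$ does not depend on $H$. So for large $H$ there is a subset of $\mathcal C$ of positive measure on which (B) fails for all $k\notin\Z e_2$. On this subset, every such $k$ satisfies
\[
|k\cdot\om|h(k)^\tau\ge\min\{2,(1-\kappa)g_\tau(\om_0)\}>1.
\]
The vectors that are not typical form a null cone, and $\mathcal C$ lies in a hyperplane that misses the origin. Hence almost every point of this subset is typical. The last assertion follows from \eqref{height}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
After decreasing $\gamma$ slightly, we may assume that $g_\tau(\xi)>\gamma$. Let $0<\ep<\min\{\gamma,g_\tau(\xi)-\gamma\}$. Choose $K$ so that the hyperplane $\{v:k\cdot v=c\}$ meets $\{\|v\|<1\}$ whenever $|k|>K$ and $|c|\le\gamma+\ep$. Such a hyperplane meets $S$ in the relative boundary of a convex set, which is $\mu$-null. Let $W$ be a small open neighbourhood of $\xi$ in $S$ on which $|k\cdot v|h(k)^\tau>\gamma+\ep$ for all $k$ with $0<|k|\le K$.

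Apply Lemma \ref{L4} to a small neighbourhood of $\xi/\gamma$ and normalise. This gives $\xi_1\in W$ with $|g_\tau(\xi_1)-\gamma|<\ep$. Let $V\ni\xi_1$ be the intersection of $S$ with an open simplicial cone with rational generators. We take it so narrow that $\overline V$ lies in the open set $W\cap\{g_\tau<\gamma+\ep\}$. The function $g_\tau$ vanishes on the boundary of $V$ in $S$. So its maximum $\gamma'$ on $\overline V$ is attained at some $\xi'\in V$, and $|\gamma'-\gamma|<\ep$.

On the portion $V\cap D(\gamma',\tau)$ we have $g_\tau=\gamma'$. At a typical point of this portion the infimum defining $g_\tau$ is attained, by (T1), and the minimising $k$ has $|k|>K$. Thus the typical points of the portion lie in countably many $\mu$-null hyperplane sections of $S$.
\end{proof}

\subsection{Nondivergence along exponential curves}

We need two known results. A continuous function $f$ is \emph{$(C,\alpha)$-good} on an interval $I$ if, for every subinterval $J$ and every $\ep>0$,
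\[
\Leb\{s\in J:|f(s)|<\ep\sup\nolimits_J|f|\}\le C\ep^\alpha\Leb(J).
\]
If $f_1,\dots,f_j$ are $(C,\alpha)$-good, then so is $\max_i|f_i|$. For a discrete group $\Gamma\subseteq\R^n$ with basis $v_1,\dots,v_\ell$, let $\cov(\Gamma)$ be the largest absolute value of a coordinate of $v_1\wedge\dots\wedge v_\ell$. It is comparable to the covolume of $\Gamma$ in its span, so Minkowski's theorem gives $\cov(\Gamma)\gg\lambda(\Gamma)^\ell$. Let $\tilde I$ be the interval with centre $1/2$ and length $3^n$. The first result is a special case of \cite[Theorem 5.2]{KM}.

\begin{thKM}
Let $C,\alpha>0$ and $0<\rho_0\le1/n$, and let $M:\tilde I\to\mathrm{GL}_n(\R)$ be continuous. Suppose that, for every nonzero primitive subgroup $\Gamma\subseteq\Z^n$, the function $s\mapsto\cov(M(s)\Gamma)$ is $(C,\alpha)$-good on $\tilde I$ and has supremum at least $\rho_0$ on $[0,1]$. Then for $0<\ep\le\rho_0$,
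\[
\Leb\{s\in[0,1]:\lambda(M(s)\Z^n)<\ep\}\le C'(\ep/\rho_0)^\alpha,
\]
where $C'$ depends only on $n$, $C$ and $\alpha$.
\end{thKM}

The second is Nazarov's form of Tur\'an's lemma \cite{Na}.

\begin{thN}
There is an absolute constant $A$ with the following property. Let $f(s)=\sum_{i=1}^nc_ie^{-a_is}$ with real $a_i,c_i$, let $J$ be a bounded interval, and let $E\subseteq J$ have positive measure. Then
\[
\sup_J|f|\le e^{\Leb(J)\max|a_i|}\Big(\frac{A\Leb(J)}{\Leb(E)}\Big)^{n-1}\sup_E|f| .
\]
\end{thN}

In particular, such an $f$ is $(C,\frac1{n-1})$-good on $\tilde I$, where $C$ depends only on $n$ and on a bound for the $|a_i|$.

\subsection{The construction of vertices}

\begin{proposition}\label{P2}
Let $\tau>n-1$ and let $U\subseteq\R^n$ be an open set that meets $\{g_\tau>1\}$. There are numbers $\delta_j\downarrow0$ such that $U$ contains a $\tau'$-vertex for all $\tau'\in[\tau,\tau+\delta_j]$ outside a set of measure $o(\delta_j)$.
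\end{proposition}

\begin{proof}
We may assume that $U$ is bounded and bounded away from $0$.

\medskip
\noindent\emph{Step 1: the vectors $k_1,\dots,k_n$.}
Let $k_1$ and $\om_0\in U$ be given by Lemma \ref{L4}, with $k_1$ long. Put $w_1:=h(k_1)^{-\tau}=k_1\cdot\om_0\le1$. Choose an orthonormal basis $u_2,\dots,u_n$ of $\om_0^\perp$ such that
\[
\pi k_1=-\beta(u_2+\dots+u_n),\qquad\beta:=|\pi k_1|/\sqrt{n-1}.
\]
Then every $\phi\in\R^n$ can be written as
\begin{equation}\label{phi}
\phi=\frac{\phi\cdot\om_0}{w_1}\,k_1+\sum_{i=2}^n\Big(\frac{\beta\,\phi\cdot\om_0}{w_1}+\phi\cdot u_i\Big)u_i .
\end{equation}
Let $\Phi$ be the compact set of $\phi$ such that $\phi\cdot\om_0\ge\|\om_0\|/2$ and $\phi\cdot v\le\|v\|$ for all $v$. If $k_1$ is long enough in terms of $U$ and the norm, all coefficients in \eqref{phi} are positive for every $\phi\in\Phi$. We fix such $k_1$ and $\om_0$, and allow implied constants to depend on them.

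Now use the notation of \S\ref{bases} for this $\om_0$ and these $u_i$. Put
\[
\theta:=\tau+1-n>0,\qquad\eta=H^{-\theta},\qquad R:=\eta^{-1/(n+2)}.
\]
For $2\le i\le n$ choose a prime $b_i\in[R^{1-2^{-i}},2R^{1-2^{-i}}]$ and define
\[
k_i:=b_ie_i+e_1,\qquad w_i:=h(k_i)^{-\tau},\qquad Y_i:=\eta\,b_i^{-\tau},\qquad Q:=b_2\cdots b_n .
\]
For large $H$ we have $b_2<\dots<b_n\le R$, so $Q\le R^{n-1}$. The sizes of the primes are chosen so that
\begin{equation}\label{gaps}
R/b_{j+1}\asymp b_{j+1}/b_j\to\infty\qquad(2\le j<n).
\end{equation}
By \eqref{ei}, $k_i/(Hb_i)\to u_i$, and so $\Theta w_i\asymp Y_i$. Moreover, by \eqref{phi} and compactness, for large $H$ the vectors $k_1,\dots,k_n$ are linearly independent and
\begin{equation}\label{positive}
\text{every $\phi\in\Phi$ is a combination of $k_1,\dots,k_n$ with positive coefficients.}
\end{equation}

For $x\in\R^n$ and $2\le i\le n$ write $y_i:=b_ix_i+x_1$. Thus $y_i=\Theta\,k_i\cdot\om$ if $x=x(\om)$. For $m\in\Z^n$ we have
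\begin{equation}\label{split}
m\cdot x=z(m)\,x_1+\sum_{i=2}^n\frac{m_i}{b_i}\,y_i,\qquad z(m):=m_1-\sum_{i=2}^n\frac{m_i}{b_i}\in Q^{-1}\Z .
\end{equation}
The $b_i$ are distinct primes. So if $z(m)=0$, then the numbers $\nu_i:=m_i/b_i$ are integers and $\sum m_ie_i=\sum_{i\ge2}\nu_ik_i$.

\medskip
\noindent\emph{Step 2: a curve of candidates.}
For $s\in\tilde I$ put $\tau_s:=\tau+s/\log H$, and define $\om(s)$ by
\[
k_i\cdot\om(s)=h(k_i)^{-\tau_s}=w_ie^{-a_is},\qquad a_i:=\frac{\log h(k_i)}{\log H}\qquad(1\le i\le n).
\]
Here $a_1\to0$ and $a_i\to1+(1-2^{-i})\theta/(n+2)$ for $i\ge2$. These limits are distinct, so the limiting exponentials are linearly independent. Hence, for large $H$ and all real $c_i$,
\begin{equation}\label{indep}
\sup_{s\in[0,1]}\Big|\sum_{i=1}^nc_ie^{-a_is}\Big|\gg\max_i|c_i| .
\end{equation}

Divide the $i$th equation defining $\om(s)$ by $Hb_i$ for $i\ge2$. The system then converges to the nonsingular system $k_1\cdot\om=w_1$, $u_i\cdot\om=0$. Therefore $\om(s)\to\om_0$ uniformly on $\tilde I$. Write $x(s):=x(\om(s))$. We have $y_i(s)\asymp Y_i$ and $x_i(s)=(y_i(s)-x_1(s))/b_i$ for $i\ge2$. Together with the middle relation of \eqref{coord}, this gives $x(s)\to x^\circ$ uniformly on $\tilde I$.

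Let $s\in[0,1]$. Call $k\in\Z^n$ an \emph{obstruction} at $s$ if it is not an integer multiple of any $k_i$ and $|k\cdot\om(s)|h(k)^\tau<1$. If there is no obstruction at $s$, then $g_{\tau_s}(\om(s))=1$, by \eqref{height} and because $\tau_s\ge\tau$ and $h\ge1$. For large $H$, any vector supporting the norm at $\om(s)$ lies in $\Phi$. In view of \eqref{positive}, $\om(s)$ is then a $\tau_s$-vertex, and it lies in $U$. So it suffices to show that the set of $s\in[0,1]$ with an obstruction has measure $o(1)$.

Apply Lemma \ref{L3} with $\kappa$ so small that $(1-\kappa)\inf_{k\notin\Z k_1}|k\cdot\om_0|h(k)^\tau\ge1$. An obstruction cannot satisfy (A), so its coordinate vector $m$ satisfies
\begin{equation}\label{obs}
|m\cdot x(s)|\ll\eta\,|m|^{-\tau}.
\end{equation}

\medskip
\noindent\emph{Step 3: for large $H$ there are no obstructions with $|m'|\le R$.}
Suppose first that $z(m)\ne0$. By \eqref{split},
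\[
|m\cdot x(s)|\ge\frac1{2Q}-O(R\eta)\gg R^{1-n}.
\]
This contradicts \eqref{obs}, since $\eta=R^{-n-2}$.

Suppose next that $z(m)=0$, and let $j$ be the least index with $\nu_j\ne0$. As $k$ is not a multiple of $k_j$, some $\nu_i$ with $i>j$ is nonzero. Thus $j<n$ and $|m|\ge b_{j+1}$. For $i>j$, \eqref{gaps} and $\tau>1$ give
\[
|\nu_i|\,y_i(s)\ll\frac R{b_{j+1}}\,Y_{j+1}\ll\Big(\frac{b_{j+1}}{b_j}\Big)^{1-\tau}Y_j=o(Y_j).
\]
So the $j$th term dominates in \eqref{split}, and $|m\cdot x(s)|\gg\eta b_j^{-\tau}$. But \eqref{obs} gives $|m\cdot x(s)|\ll\eta b_{j+1}^{-\tau}$, again a contradiction.

\medskip
\noindent\emph{Step 4: comparison lattices.}
For $X\ge R$ and $x\in\R^n$ define a linear map $L_X(x)$ by
\[
L_X(x)\,m:=\big(\eta^{-1}X^\tau\,m\cdot x,\ X^{-1}m'\big).
\]
It is invertible if $x_1\neq0$. By \eqref{obs}, an obstruction at $s$ with $X<|m'|\le2X$ implies
\begin{equation}\label{short}
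\lambda\big(L_X(x(s))\Z^n\big)<C_1,
\end{equation}
where $C_1$ is independent of $H$, $X$ and $s$. Put $c:=2^{-n}\theta/(2n)$ and $\rho:=X^c$. We claim that, for large $H$ and every $X\ge R$, there is a point $x^*$ with
\begin{equation}\label{star}
1\le x_1^*\le2,\qquad0\le y_i^*\le Y_i\quad(2\le i\le n),\qquad\lambda\big(L_X(x^*)\Z^n\big)\ge\rho .
\end{equation}
This point need not lie on the curve.

Choose $x_1^*,y_2^*,\dots,y_n^*$ independently and uniformly in the stated ranges. If the last condition fails, some $m\in\Z^n\setminus\{0\}$ satisfies
\[
|m'|\le\rho X\qquad\text{and}\qquad|m\cdot x^*|\le\Delta:=\rho\eta X^{-\tau}\le1 .
\]

Consider first those $m$ with $z(m)\ne0$. Fix $m'$ and the $y_i^*$, and let $v=\sum m_iy_i^*/b_i$. As $m_1$ varies, $z=z(m)$ runs through the nonzero elements of a coset of $\Z$, and $|z|\ge1/Q$. The event $|zx_1^*+v|\le\Delta$ has probability at most $2\Delta/|z|$. It is empty unless $(|v|-1)/2\le|z|\le|v|+1$. Hence the sum over $m_1$ is $\ll\Delta Q$. These $m$ therefore contribute a total probability
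\[
\ll(\rho X)^{n-1}\Delta Q=\rho^n\eta Q X^{-\theta}\le\rho^nX^{-\theta}.
\]

Now consider those $m$ with $z(m)=0$ for which $j$ is the least index with $\nu_j\neq0$. Since $|\nu_i|\le\rho X/b_j$ for all $i$, there are $\ll(\rho X/b_j)^{n-1}$ of them. Varying $y_j^*$, we see that each has probability at most $2\Delta/Y_j=2\rho(b_j/X)^\tau$. As $b_j\le2X^{1-2^{-n}}$, they contribute
\[
\ll\rho^n(X/b_j)^{-\theta}\ll\rho^nX^{-2^{-n}\theta}.
\]
Altogether the probability of failure is $\ll X^{-nc}\le R^{-nc}=o(1)$, which proves the claim.

\medskip
\noindent\emph{Step 5: transfer to the curve.}
Fix $X\ge R$ and let $x^*=x(\om^*)$ satisfy \eqref{star}. Then $|k_i\cdot\om^*|\ll w_i$ for all $i$. For $i\ge2$ this holds because $\Theta w_i\asymp Y_i$. For $i=1$ it holds because $k_1$ is fixed and $|\om^*|\ll|x^*|\ll1$ by \eqref{coord}.

Let $\Gamma\subseteq\Z^n$ have a basis $v_1,\dots,v_\ell$ with $\ell\geq1$. Only the first row of $L_X(x)$ depends on $x$. Hence each coordinate of
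\[
L_X(x(\om))v_1\wedge\dots\wedge L_X(x(\om))v_\ell
\]
is either independent of $\om$ or a linear form in $\om$. In the second case write it as $\sum c_i\,(k_i\cdot\om)/w_i$. At $\om(s)$ it equals $\sum c_ie^{-a_is}$, and at $\om^*$ it is $O(\max|c_i|)$. By \eqref{indep}, \eqref{star} and Minkowski's theorem,
\[
\sup_{s\in[0,1]}\cov\big(L_X(x(s))\Gamma\big)\gg\cov\big(L_X(x^*)\Gamma\big)\gg\rho^\ell .
\]
By the Tur\'an--Nazarov theorem, $s\mapsto\cov(L_X(x(s))\Gamma)$ is $(C,\frac1{n-1})$-good on $\tilde I$. All these constants are independent of $H$, $X$ and $\Gamma$.

Thus the Kleinbock--Margulis theorem applies to $M(s)=\rho^{-1}L_X(x(s))$ with a fixed $\rho_0$. We take $\ep=C_1/\rho$, which is at most $\rho_0$ for large $H$. It follows that \eqref{short} holds on a set of $s\in[0,1]$ of measure $\ll X^{-c/(n-1)}$. Sum over $X=R,2R,4R,\dots$ and use Step 3. The set of $s$ with an obstruction has measure $\ll R^{-c/(n-1)}=o(1)$. The proposition follows, with $\delta_j$ running through the numbers $1/\log H$.
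\end{proof}

\subsection{Completion of the proof of Theorem \ref{T2}}

Let $U$ belong to a countable base of $\R^n$. Let $T_U$ be the set of $\tau>n-1$ such that $U$ meets $\{g_\tau>1\}$ but contains no $\tau$-vertex. By Proposition \ref{P2}, no point of $T_U$ is a point of outer density one of $T_U$. The Lebesgue density theorem, which holds for the outer measure of an arbitrary set, shows that $T_U$ is null.

Suppose that $\tau>n-1$ lies in none of the sets $T_U$, and let $\xi\in D(\gamma,\tau)$. Every neighbourhood of $\xi/\gamma$ contains points $t\xi/\gamma$ with $t>1$, and at these points $g_\tau>1$. Hence $\xi/\gamma$ is a limit of $\tau$-vertices $\om$. By Lemma \ref{L2}, the pairs $(\xi',\gamma')=(\om/\|\om\|,1/\|\om\|)$ have the required property. \qed

\section{Proof of Theorem \ref{T4}}

\subsection{Integer exponents and chains of intervals}

Let $\tau\ge2$ be an integer. If $\alpha=p/q+\gamma q^{-\tau-1}=p'/q'-\gamma (q')^{-\tau-1}$, then eliminating $\gamma$ shows that $\alpha$ is rational. Such an $\alpha$ is not in $D_1^*(\gamma,\tau)$, and this proves the second assertion of (i). To prove the first, we use one removed interval on the left of the point and an infinite chain of them on the right.

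Let $\alpha\in D_1^*(\gamma,\tau)$, so that $\gamma\le1/2$. Apply Lemma \ref{L4} to a small neighbourhood of $(\alpha,1)/\gamma$. We obtain $(\alpha_0,\gamma_0)$ as close as we please to $(\alpha,\gamma)$, a reduced fraction $p_0/q_0$, and $\kappa>0$. Here $\alpha_0$ is irrational, $\gamma_0<1$, and
\begin{equation}\label{slack}
\Big|\alpha_0-\frac{p_0}{q_0}\Big|=\frac{\gamma_0}{q_0^{\tau+1}},\qquad
\Big|\alpha_0-\frac pq\Big|\ge\frac{(1+\kappa)\gamma_0}{q^{\tau+1}}\quad\text{for } \frac pq\ne\frac{p_0}{q_0}.
\end{equation}
By the symmetry $x\mapsto1-x$ we may assume that $\alpha_0>p_0/q_0$. Put $F(x):=q_0^\tau(q_0x-p_0)$, so that $F(\alpha_0)=\gamma_0$.

Let $r_1=p_1/q_1$ be a convergent of $\alpha_0$ with $q_1$ large, so that $0<F(r_1)<1$. Given $r_j=p_j/q_j$ in lowest terms, define
\[
r_{j+1}:=\frac{p_jq_j^\tau+p_0q_0^\tau}{q_j^{\tau+1}+q_0^{\tau+1}} .
\]
This fraction lies strictly between $p_0/q_0$ and $r_j$, and
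\begin{equation}\label{rec}
r_j-r_{j+1}=F(r_{j+1})\,q_j^{-\tau-1}.
\end{equation}
Since $r_j-r_{j+1}\ge1/(q_jq_{j+1})$, we get $q_j^\tau\le q_{j+1}\le2q_j^{\tau+1}$. Hence $r_j$ decreases to a limit $\alpha'$, with
\[
0<r_j-\alpha'\le2q_j^{-\tau-1}\qquad\text{and}\qquad|\alpha'-\alpha_0|\le2q_1^{-2}.
\]
Put $\gamma':=F(\alpha')$. Then $(\alpha',\gamma')\to(\alpha_0,\gamma_0)$ as $q_1\to\infty$.

We check that $|\alpha'-p/q|\ge\gamma'q^{-\tau-1}$ for every reduced fraction $p/q$, provided that $q_1$ is large. For $p_0/q_0$ there is equality. For $r_j$ the inequality follows from \eqref{rec}, because $F(r_{j+1})>\gamma'$. Let $p/q$ be any other fraction. If $q<(2q_1)^{1/\tau}$, then $q^{\tau+1}|\alpha'-\alpha_0|\ll q_1^{-1/2}$, and the inequality follows from \eqref{slack}. Otherwise take the largest $j$ with $(2q_j)^{1/\tau}\le q$. Then
\[
q<(2q_{j+1})^{1/\tau}\le2q_j^{3/2}\le q_j^\tau/4,
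\]
and therefore
\[
\Big|\alpha'-\frac pq\Big|\ge\frac1{qq_j}-\frac2{q_j^{\tau+1}}\ge\frac1{2qq_j}\ge\frac1{q^{\tau+1}} .
\]
Thus $\alpha'\in D_1^*(\gamma',\tau)$.

The interval removed about $p_0/q_0$ has $\alpha'$ as its right endpoint. The intervals removed about $r_j$ and $r_{j+1}$ overlap, since by \eqref{rec}
\[
r_j-r_{j+1}-\frac{\gamma'}{q_j^{\tau+1}}=\Big(\frac{q_0}{q_j}\Big)^{\tau+1}(r_{j+1}-\alpha')\le\Big(\frac{q_0}{q_1}\Big)^{\tau+1}\frac{2}{q_{j+1}^{\tau+1}}<\frac{\gamma'}{q_{j+1}^{\tau+1}} .
\]
Together they cover $(\alpha',r_1]$. So $\alpha'$ is isolated, and (i) is proved. \qed

\subsection{The critical exponent}

For an irrational number $\beta=[0;a_1,a_2,\dots]$ with convergents $p_j/q_j$, put
\[
M_j(\beta):=\frac1{q_j|q_j\beta-p_j|}=[a_{j+1};a_{j+2},\dots]+[0;a_j,\dots,a_1]\qquad(j\ge0).
\]
By the best approximation property of convergents, $\beta\in D_1^*(\gamma,1)$ if and only if $M_j(\beta)\le1/\gamma$ for all $j$. Let $\gamma$ be as in (ii). We have $M_j(\alpha_N)\le N+\alpha_N+1/N$, so $\alpha_N\in D_1^*(\gamma,1)$.

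Let $\beta\neq\alpha_N$ be another point of this set. Since $1/\gamma<N+1$, all partial quotients of $\beta$ are at most $N$. Hence $[0;a_{i+1},a_{i+2},\dots]<(N+1)/(N+2)$ for every $i$. Let $i$ be the first index with $a_i\ne N$. Then $[a_i;a_{i+1},\dots]<N-1/(N+2)$. If $i\ge2$, it follows that
\[
M_{i-2}(\beta)>N+\Big(N-\frac1{N+2}\Big)^{-1}+[0;\underbrace{N,\dots,N}_{i-2}].
\]
The last term tends to $\alpha_N$ as $i\to\infty$, so the right-hand side exceeds $1/\gamma$ for large $i$. Thus $i$ is bounded independently of $\beta$, and $\alpha_N$ is isolated. \qed

\section{The remaining exponents}

Theorems \ref{T1} and \ref{T3} hold for every $\tau>n-1$. Theorem \ref{T2} leaves out a null set of exponents, and we have not been able to remove it. We expect that it can be removed.

\begin{conj}
If $h$ is a norm, the conclusion of Theorem \ref{T2} holds for every $\tau>n-1$.
\end{conj}

Vertices alone cannot prove this. If $\tau$ is an integer and $h$ takes integer values, then the equations $k_i\cdot\om=h(k_i)^{-\tau}$ force $\om$ to be rational, so there are no $\tau$-vertices. Theorem \ref{T4}(i) shows that for real numbers infinite chains of resonances take their place. In general, it would be enough to show that each null portion constructed in the proof of Theorem \ref{T3} has an isolated point.

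\end{document}
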